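\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\spb}{\mathrel{\underline{\leftrightarrow}_{sp}}}
\newcommand{\cov}{\approx_{cov}}
\newcommand{\occ}{\equiv_{occ}}
\newcommand{\hh}{\approx_{hh}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fix}{\mathrm{fix}\,}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\IN}{\mathbb{N}}

\begin{document}

\title{Covering Bisimilarity, the Finest Equivalence\\
Supporting an Operational Petri Net Semantics of CCSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Covering Bisimilarity}
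\institute{}
\maketitle

\begin{abstract}
In 2015 van Glabbeek showed that Olderog's operational Petri net semantics of CCSP agrees with the denotational interpretation of the operators up to structure preserving bisimilarity, and that this equivalence is a congruence for those operators.

This paper establishes the agreement up to a strictly finer equivalence, \emph{covering bisimilarity}, and extends it to recursion. On the nets of CCSP expressions no finer equivalence will do, provided a net is identified with its unfolding. On safe nets covering bisimilarity is the transitive closure of Olderog's strong bisimilarity, which refutes one conjecture of van Glabbeek. Both equivalences are congruences for guarded recursion and are preserved under action refinement, which confirms another. Finally, structure preserving bisimilarity is decidable on finite, possibly unbounded nets, and is 2\textsc{ExpTime}-complete, whereas covering bisimilarity is undecidable already on finite safe nets.
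\end{abstract}

\section{Introduction}

CCSP is the process algebra that results from merging CCS and CSP. Olderog \cite{Old87,Old91} gave it an operational semantics in terms of safe Petri nets, and showed that this semantics treats each operator as the usual constructions on nets do. He compared the two through a relation called \emph{strong bisimilarity}. That relation is not transitive \cite{ABS91}, so his result becomes an equality of meanings only after choosing an equivalence that contains it. The finer this equivalence, the more the result says. Olderog chose causal equivalence, which ignores branching. Van Glabbeek \cite{vG15} replaced it by the finer \emph{structure preserving bisimilarity} $\spb$, and proved that $\spb$ is a congruence for the operators of CCSP and respects inevitability.

Three matters were left open in \cite{vG15}. The congruence theorem does not cover recursion, for which no denotational interpretation is given. It is conjectured that $\spb$ is preserved under action refinement. And it is conjectured that $\spb$ coincides with strong bisimilarity on occurrence nets, so that on safe nets it would be the transitive closure of strong bisimilarity. A fourth question is whether $\spb$ is decidable on finite nets. This is known for bounded nets \cite{CG23}, and is listed as open for unbounded ones in \cite{Go23,GL25}. The present paper settles all four.

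\subsection{Covering bisimilarity}

A \emph{covering} maps the places of one net to those of another, in such a way that any tokens that can be present together have the same possible moves as their images. Two nets are \emph{covering bisimilar}, notation $\cov$, if some net covers both. Write $\occ$ for having isomorphic unfoldings, and $\hh$ for hereditary history preserving bisimilarity \cite{Be91,JNW96}. The main results are these.
\begin{itemize}
\item The operational semantics of CCSP agrees up to $\cov$ with a denotational semantics of the whole language, guarded recursion included (Theorem~\ref{thm:den}).
\item This is optimal. Any equivalence that contains $\occ$ and yields agreement for the operators identifies all covering bisimilar CCSP nets (Theorem~\ref{thm:optimal}).
\item On safe nets $\cov$ is the transitive closure of strong bisimilarity (Theorem~\ref{thm:strong}). It implies both $\spb$ and $\hh$, whereas $\spb$ does not imply $\hh$, not even on finite occurrence nets (Theorem~\ref{thm:strict}).
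\item Both $\cov$ and $\spb$ are congruences for recursion, and both are preserved under action refinement (Theorems~\ref{thm:den} and~\ref{thm:refinement}).
\item On finite nets $\spb$ is 2\textsc{ExpTime}-complete (Theorem~\ref{thm:decidable}). Every relation between $\occ$ and $\hh$, including $\cov$, is undecidable on finite safe nets (Theorem~\ref{thm:undecidable}).
\end{itemize}

\subsection{Applying the criteria}

Van Glabbeek lists nine requirements on an equivalence used for this purpose. Table~\ref{tab:req} recalls them, with his numbering. Requirements 1--4 and 6 pass from an equivalence to every finer one, so $\cov$ inherits them from $\spb$. The others need proof.

\begin{table}
\caption{The requirements of \cite{vG15}, and two further properties}\label{tab:req}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $\spb$ in \cite{vG15} & $\spb$ here & $\cov$\\
\hline
1. Branching time & \checkmark & & \checkmark\\
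2. Causality & \checkmark & & \checkmark\\
3. Inevitability & \checkmark & & \checkmark\\
4. Real-time consistency & \checkmark & & \checkmark\\
5. Action refinement & conjectured & \checkmark & \checkmark\\
6. Finer than causal equivalence & \checkmark & & \checkmark\\
7. Coarser than $\occ$ & \checkmark & & \checkmark\\
8. Congruence & operators & also recursion & also recursion\\
9. Operational $\approx$ denotational & operators & also recursion & also recursion\\
\hline
Finer than $\hh$ & & $\times$ & \checkmark\\
Decidable on finite nets & & \checkmark & $\times$\\
\hline
\end{tabular}
\end{table}

\subsection{Earlier work}

Defining a bisimilarity through spans of maps is the idea of \cite{JNW96}, and turning bisimilarity into isomorphism by copying transitions is familiar for transition systems \cite{JW96}. Gorrieri \cite{Go23} proved that $\spb$ is a congruence for the calculus FNM, which denotes finite nets only. In CCSP, recursion through parallel composition yields infinite nets. My treatment of recursion uses metric fixed points \cite{BZ82} and unique solutions of guarded equations \cite{Mi89}; for recursion in the Petri box calculus see \cite{BDK01}.

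On finite nets interleaving bisimilarity is undecidable \cite{Ja95} and place bisimilarity is decidable \cite{Go21}. That $\hh$ is undecidable on finite safe nets was shown in \cite{JNS03}, and Theorem~\ref{thm:undecidable} extends this result. Gorrieri and Lanese \cite{GL25} state that $\spb$ coincides with its hereditary variant and hence implies $\hh$. Theorem~\ref{thm:strict} gives a counterexample to this inclusion.

\section{Petri nets}\label{sec:nets}

Fix an infinite set $\Act$ of actions. All multisets in this paper are finite. The symbols $+$, $-$ and $\leq$ are read pointwise, and functions are applied to multisets element by element.

\begin{definition}\rm
A \emph{net} $N=(S,T,M,A)$ consists of sets $S$ of \emph{places} and $T$ of \emph{transitions}, a nonempty multiset $M$ over $S$ (the \emph{initial marking}) and a \emph{type} $A\subseteq\Act$. Each $t\in T$ has a label $\ell(t)\in A$, a nonempty \emph{preset} $\pre t$ and a \emph{postset} $\post t$, both multisets over $S$. I write $t:\pre t\ar{\ell(t)}\post t$. The \emph{size} of $N$ is the cardinal $|S|+|T|$.
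\end{definition}
In \cite{vG15} infinite markings are allowed as well. The class above contains the nets of all CCSP expressions.

At a marking $L\geq\pre t$ the transition $t$ can fire, yielding $L-\pre t+\post t$. A multiset is \emph{available} if it is contained in a reachable marking, and a net is \emph{safe} if its reachable markings are sets. Distinct transitions may have the same preset, label and postset. For a cardinal $\kappa\geq1$, the net $N^\kappa$ has $\kappa$ such copies of each transition of $N$.

\begin{definition}\rm\cite{NPW81,MMS97}
The \emph{unfolding} $\U(N)$, whose places and transitions are called \emph{conditions} and \emph{events}, is generated together with a map $\rho$ into $N$ as follows. There are initially marked conditions $(\bot,s,i)$ for $1\leq i\leq M(s)$. For each available set $C$ of conditions and each $t\in T$ with $\pre t=\rho(C)$ there is an event $e=(C,t)$, with label $\ell(t)$, preset $C$ and postset $\{(e,s,i)\mid 1\leq i\leq\post t(s)\}$. The map $\rho$ returns the second component. Write $N_1\occ N_2$ if $\U(N_1)\cong\U(N_2)$.
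\end{definition}
Unfoldings are safe and acyclic. Initial conditions have \emph{depth} $0$. An event and its postset have depth one more than the greatest depth in its preset. Whether a set of conditions of depth at most $n$ is available depends only on the events of depth at most $n$.

\begin{definition}\rm\cite{vG15}
A \emph{linking} between $N_1$ and $N_2$ is a multiset $l$ of \emph{links} $(s_1,s_2)\in S_1\times S_2$. Its projections are $\pi_1(l)$ and $\pi_2(l)$. A \emph{challenge} is a linking $c$ together with a transition $t_i$ of $N_i$, for $i=1$ or $2$, such that $\pi_i(c)=\pre t_i$. An \emph{answer} to it is a transition $t_{3-i}$ of $N_{3-i}$ with the same label and with preset $\pi_{3-i}(c)$, together with a linking $\bar c$ such that $\pi_1(\bar c)=\post{t_1}$ and $\pi_2(\bar c)=\post{t_2}$.

An \emph{sp-bisimulation} is a set $\B$ of linkings such that, for $l\in\B$, each challenge with $c\leq l$ has an answer with $l-c+\bar c\in\B$. It is a \emph{witness} from $N_1$ to $N_2$ if the nets have the same type and $\B$ contains an \emph{initial linking}, whose projections are the initial markings. Write $N_1\spb N_2$ if there is a witness.
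\end{definition}
Linkings with an unreachable projection can be dropped from a witness, and I tacitly do so. Conversely, every reachable marking of $N_i$ is $\pi_i(l)$ for some $l\in\B$. Given a multiset of triples $(s_1,s_2,s_3)$ whose pairs $(s_1,s_2)$ form a linking in $\B$ and whose pairs $(s_2,s_3)$ form one in $\B'$, the pairs $(s_1,s_3)$ form a linking again. The set $\B;\B'$ of all these is a witness whenever $\B$ and $\B'$ are \cite[Proposition~1]{vG15}.

\begin{definition}\rm\cite{Old91,vG15}
For safe nets $N_1,N_2$ and $B\subseteq S_1\times S_2$, let $\widehat B$ be the set of linkings $l$ with reachable projections and $l=B\cap(\pi_1(l)\times\pi_2(l))$. The nets are \emph{strongly bisimilar} if some $\widehat B$ is a witness.
\end{definition}

\section{CCSP and its Petri net semantics}\label{sec:ccsp}

The expressions of CCSP are given by
\[E::=0_A\mid aE\mid E+E\mid E\|E\mid R(E)\mid X\mid\rec{X|\RS},\]
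where $A\subseteq\Act$, $a\in\Act$, $R\subseteq\Act\times\Act$, and $\RS=\{Y=\RS_Y\mid Y\in V_\RS\}$ is a set of equations with $X\in V_\RS$. Each variable carries an alphabet $\alpha(X)$. One has $\alpha(\rec{X|\RS})=\alpha(X)$, and the operators act on alphabets as they act on types below. Equations and substitutions must respect alphabets. A variable is \emph{guarded} in $E$ if all its free occurrences lie in subexpressions $aF$. As in \cite{vG15}, I require $a\in\alpha(E)$ in $aE$, $\alpha(E)=\alpha(F)$ in $E+F$, and that each $Y\in V_\RS$ is guarded in each $\RS_Z$.

\begin{definition}\rm\cite{Old91,vG15}\label{df:ops}
The operators act on nets $N_j=(S_j,T_j,M_j,A_j)$ as follows, where $\iota_0,\iota_1,\iota_2$ are tags that make copies of places.
\begin{itemize}
\item $0_A$ has type $A$, one marked place $\star$, and no transitions.
\item $aN_1$ has type $A_1\cup\{a\}$. It consists of the copy $\iota_0N_1$, a place $\star$ that forms the initial marking, and a transition $\{\star\}\ar a\iota_0M_1$.
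\item $R(N_1)$ has type $R(A_1)$ and the places and marking of $N_1$. It has a transition $t_b:H\ar bJ$ for each $t:H\ar aJ$ of $N_1$ and each $(a,b)\in R$.
\item $N_1\|N_2$ has type $A_1\cup A_2$, places $\iota_1S_1\cup\iota_2S_2$ and marking $\iota_1M_1+\iota_2M_2$. It has the copies of all transitions with a label outside $A_1\cap A_2$, and a transition $\iota_1H_1+\iota_2H_2\ar a\iota_1J_1+\iota_2J_2$ for each pair of transitions $H_j\ar aJ_j$ of $N_j$ ($j=1,2$).
\item $N_1+N_2$ is defined if $M_1$ and $M_2$ are sets. It has type $A_1\cup A_2$, places $\iota_1S_1\cup\iota_2S_2\cup(M_1\times M_2)$ and marking $M_1\times M_2$. For each $t:H\ar aJ$ of $N_1$ and each possibly empty $I\subseteq M_1$ with $I\leq H$, it has a transition $t^I:\iota_1(H-I)+I\times M_2\ar a\iota_1J$. The transitions of $N_2$ are treated symmetrically.
\end{itemize}
\end{definition}

Olderog's rules assign to each closed expression $P$ a safe net of type $\alpha(P)$. Let $\den P$ be its reachable part. I use the following result in the form given in \cite[Section~4]{vG15}.

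\begin{theorem}\rm\cite{Old87,Old91}\label{thm:olderog}
(1) For each operator $op$, the nets $\den{op(P_1,\dots,P_n)}$ and $op(\den{P_1},\dots,\den{P_n})$ are strongly bisimilar. (2) $\den{\rec{X|\RS}}=\den{\RS_X\sigma}$, where $\sigma$ substitutes $\rec{Y|\RS}$ for each $Y\in V_\RS$.
\end{theorem}
An equivalence meets Requirement~9 if it relates the two nets in (1).

Theorem~\ref{thm:optimal} uses two more facts, which can be read off the rules. First, transitions of $\den P$ are triples $(H,a,J)$, and $\den{R(P)}$ is a copy of the reachable part of $R(\den P)$ in which transitions with the same triple are merged. Second, $\den P$ has size at most $|\Act|$. Indeed, a marking enables at most $|\Act|$ transitions, as only the rule for renaming offers infinitely many choices.

\section{Covering bisimilarity}

Let $\nxt_N(C):=\{(\ell(t),\post t)\mid t\in T,\ \pre t=C\}$.

\begin{definition}\rm
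A \emph{covering} from $N$ to a net $N'$ of the same type is a function $f:S\to S'$ such that $f(M)=M'$ and, for each available multiset $C$ of $N$,
\[\{(a,f(J))\mid(a,J)\in\nxt_N(C)\}=\nxt_{N'}(f(C)).\]
Two nets are \emph{covering bisimilar}, $N_1\cov N_2$, if some net covers both.
\end{definition}
Coverings map reachable markings to reachable markings, so they compose. By construction $\rho$ is a covering from $\U(N^\kappa)$ to $N$. Call a witness \emph{functional} if all its links lie in the graph of one function.

\begin{lemma}\rm\label{lem:functional}
$N$ covers $N'$ iff there is a functional witness from $N$ to $N'$.
\end{lemma}
\begin{proof}
A witness whose links lie in the graph of $f$ must consist of the linkings $\{(s,f(s))\mid s\in L\}$, with $L$ ranging over the reachable markings of $N$. For this set, the two inclusions in the definition of a covering say that the challenges from $N$ and those from $N'$ can be answered.\qed
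\end{proof}

\begin{theorem}\rm\label{thm:char}
Let $N_1$ and $N_2$ have size at most $\kappa$, with $\kappa$ infinite. Then $N_1\cov N_2$ iff $\U(N_1^\kappa)\cong\U(N_2^\kappa)$.
\end{theorem}
\begin{proof}
``If'' holds because $\U(N_i^\kappa)$ covers $N_i$. For ``only if'', let $f_i:K\to N_i$ be coverings.

First I make $K$ small. Let $K_0$ be the subnet of the initially marked places. For each $C$ available in $K_n$, each $i$ and each $(a,J')\in\nxt_{N_i}(f_i(C))$, choose a transition $C\ar aJ$ of $K$ with $f_i(J)=J'$. Adding these transitions and their postsets to $K_n$ gives $K_{n+1}$. The union of the $K_n$ has size at most $\kappa$, and on it the $f_i$ are still coverings.

It now suffices to show that $\U(K^\kappa)\cong\U(N^\kappa)$ for a covering $f:K\to N$ between nets of size at most $\kappa$. I build an isomorphism $\varphi$ by induction on depth, such that $\rho(\varphi(b))=f(\rho(b))$ for all conditions $b$. At depth $0$ this is possible because $f$ preserves the initial marking. Suppose $\varphi$ is defined up to depth $n$. It matches the available sets of conditions of greatest depth $n$ on the two sides. Fix such a set $C$ in $\U(K^\kappa)$, an action $a$ and a multiset $J'$ of places of $N$, and compare
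\begin{itemize}
\item the events $C\ar aJ$ of $\U(K^\kappa)$ with $f(\rho(J))=J'$, and
\item the events $\varphi(C)\ar aJ$ of $\U(N^\kappa)$ with $\rho(J)=J'$.
\end{itemize}
As $\rho(C)$ is available in $K$ and $f$ is a covering, these two sets are both empty or both nonempty. In the latter case both have cardinality $\kappa$. Choose a bijection between them, and extend it to the postsets so that $\rho\circ\varphi=f\circ\rho$. Every event of depth $n+1$ is treated exactly once.\qed
\end{proof}

\begin{corollary}\rm\label{cor:equiv}
The relation $\cov$ is an equivalence, and ${\occ}\subseteq{\cov}\subseteq{\spb}$. It is the finest equivalence that contains $\occ$ and relates each $N$ to each $N^\kappa$.
\end{corollary}
\begin{proof}
Transitivity follows from Theorem~\ref{thm:char} with $\kappa$ large enough. The inclusions hold because $\U(N)$ covers $N$, and by Lemma~\ref{lem:functional}. The identity is a covering from $N^\kappa$ to $N$, and $N_1\cov N_2$ implies $N_1^\kappa\occ N_2^\kappa$ for large $\kappa$.\qed
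\end{proof}

\section{Strong bisimilarity}

\begin{theorem}\rm\label{thm:strong}
For safe nets $N_1$ and $N_2$ the following are equivalent:
(i) $N_1\cov N_2$;
(ii) some safe net is strongly bisimilar to both;
(iii) the transitive closure of strong bisimilarity relates them.
\end{theorem}
\begin{proof}
Assume (i), with coverings $f_i:K\to N_i$. The image of a reachable marking of $K$ is a set. So $K$ is safe and $f_i$ is injective on each reachable marking. Hence, for $B$ the graph of $f_i$, the set $\widehat B$ is the witness of Lemma~\ref{lem:functional}. This gives (ii), which implies (iii).

It remains to show that strongly bisimilar nets have a common cover. Let $\widehat B$ be a witness with initial linking $k$. Let $K$ have places $B$ and initial marking $k$. For transitions $t_1,t_2$ with a common label $a$, put $c:=B\cap(\pre t_1\times\pre t_2)$ and $\bar c:=B\cap(\post{t_1}\times\post{t_2})$. Give $K$ the transition $c\ar a\bar c$ if $\pi_i(c)=\pre t_i$ and $\pi_i(\bar c)=\post{t_i}$ for $i=1,2$. Each challenge at a linking in $\widehat B$, with its answer in $\widehat B$, yields such a transition. So the projections $K\to N_i$ are coverings, provided that all reachable markings of $K$ lie in $\widehat B$.

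To prove this, let $l\in\widehat B$ enable the transition above, and put $l':=l-c+\bar c$. The projections of $l'$ are reachable, hence sets. Take $(s_1,s_2)\in B$ with $s_i\in\pi_i(l')$. I have to show that $(s_1,s_2)\in l'$. If $s_1\in\post{t_1}$ and $s_2\in\post{t_2}$, the link lies in $\bar c$. Otherwise assume, by symmetry, that $s_2\in\pi_2(l-c)$. The challenge $(c,t_1)$ has an answer leading to some $l''=l-c+c''\in\widehat B$. Here $\pi_1(l'')=\pi_1(l')$ contains $s_1$ and $\pi_2(l'')$ contains $s_2$, so $(s_1,s_2)\in l''$. The only link of $l''$ that ends in $s_2$ lies in $l-c$. Hence $(s_1,s_2)\in l'$.\qed
\end{proof}

So $\cov$ is all that can be extracted from Olderog's relation. The next result shows that no other method of proof could give more.

\begin{theorem}\rm\label{thm:optimal}
The equivalence $\cov$ meets Requirements 7 and 9. If $\approx$ is any equivalence that meets them, then $\den P\cov\den Q$ implies $\den P\approx\den Q$.
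\end{theorem}
\begin{proof}
The first claim follows from Corollary~\ref{cor:equiv} and Theorems~\ref{thm:olderog} and~\ref{thm:strong}. For the second, let $\kappa:=|\Act|$ and fix a bijection $\beta:\Act\times\Act\to\Act$. Let $R:=\{(a,\beta(a,b))\mid a,b\in\Act\}$, and let $R'$ be its converse. In $\den{R(P)}$ each transition of $\den P$ has $\kappa$ copies with different labels. The operational semantics of $R'$ merges them again, and the operator $R'$ on nets does not. Thus
\[\den P\cong\den{R'(R(P))}\approx R'(\den{R(P)})\cong\den P^\kappa.\]
The same holds for $Q$. By Theorem~\ref{thm:char}, $\den P\approx\den P^\kappa\occ\den Q^\kappa\approx\den Q$.\qed
\end{proof}

\section{Relating covering bisimilarity to other semantic equivalences}

A \emph{configuration} of $N$ is the set of events of a finite firing sequence of $\U(N)$, ordered by causality.

\begin{definition}\rm\cite{Be91,JNW96}
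Nets of the same type are \emph{hereditary history preserving bisimilar}, $N_1\hh N_2$, if there is a set $\mathcal R$ of label preserving order isomorphisms between their configurations such that
\begin{itemize}
\item $\emptyset\in\mathcal R$, and $\mathcal R$ is closed under restriction to subconfigurations, and
\item if the domain or range of $\varphi\in\mathcal R$ is extended to a larger configuration, then some extension of $\varphi$ in $\mathcal R$ has this configuration as its domain or range, respectively.
\end{itemize}
\end{definition}

\begin{theorem}\rm\label{thm:strict}
Covering bisimilarity implies $\hh$. There are finite occurrence nets, both unfoldings of CCSP nets, that are related by $\spb$ but not by $\hh$.
\end{theorem}
\begin{proof}
Erasing the indices of copies maps $\U(N^\kappa)$ to $\U(N)$. By induction on the number of events, this map restricts to an isomorphism on each configuration, and to a bijection on the marking it leads to. These restrictions show that $N^\kappa\hh N$. The first claim now follows from Theorem~\ref{thm:char} and the transitivity of $\hh$.

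For the second, let $G_n$ have type $\{a,b,c\}$, initial marking $\{p,q\}$ and, for $1\leq i,j\leq n$, the transitions
\[a_i:p\ar ax_i,\qquad b_j:q\ar by_j,\qquad x_i+y_j\ar cz_{ij}+z'_{ij}\quad\text{if }i<j.\]
This is the unfolding of the net of
\[\textstyle R\Big(\big(\sum_ia\sum_{j>i}c_{ij}0_A\big)\ \big\|\ \big(\sum_jb\sum_{i<j}c_{ij}0_{A'}\big)\Big),\]
where $A$ and $A'$ consist of the $c_{ij}$ together with $a$ and $b$, respectively, empty sums are $0_A$ and $0_{A'}$, and $R$ renames each $c_{ij}$ into $c$ and fixes $a$ and $b$.

Call $x_i$ \emph{live} if $i<n$, and $y_j$ live if $j>1$. For $n\geq2$, a live place enables $c$ with some place of the other kind, and fails to do so with another. A place that is not live never enables $c$. Hence the following linkings form a witness from $G_3$ to $G_2$:
\begin{itemize}
\item $\{(p,p),(q,q)\}$;
\item $\{(x_i,x_{i'}),(q,q)\}$ and $\{(p,p),(y_j,y_{j'})\}$, where the linked $x$'s or $y$'s are both live or both not;
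\item $\{(x_i,x_{i'}),(y_j,y_{j'})\}$, where $i<j\Leftrightarrow i'<j'$;
\item all linkings between postsets of $c$-transitions.
\end{itemize}
Suppose $G_3\hh G_2$. The configuration $\{a_2,b_2\}$ of $G_3$ is related to some $\{a_i,b_j\}$ of $G_2$. By restriction, $\{a_2\}$ is related to $\{a_i\}$ and $\{b_2\}$ to $\{b_j\}$. As $x_2$ and $y_2$ are live in $G_3$, the places $x_i$ and $y_j$ must be live in $G_2$. So $i=1$ and $j=2$. But then $c$ is enabled after $\{a_i,b_j\}$ and not after $\{a_2,b_2\}$, a contradiction.\qed
\end{proof}
By Theorem~\ref{thm:strong}, no chain of strong bisimilarities connects $G_2$ and $G_3$. This refutes the conjecture from the conclusion of \cite{vG15}, as well as the consequence drawn from it there.

\section{Compositionality}

The witnesses below are those from the proof of \cite[Theorem~2]{vG15}. I recall them because the shape of their links matters. Tags are applied to both ends of a link, and $g\otimes g':=\{((s,u),(s',u'))\mid(s,s')\in g,\ (u,u')\in g'\}$.

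\begin{lemma}\rm\label{lem:ops}
Let $\B_j$ be a witness from $N_j$ to $N_j'$ with initial linking $k_j$ ($j=1,2$). The following are witnesses between the results of applying an operator:
\begin{itemize}
\item $\B_1$ for renaming, and $\{\{(\star,\star)\}\}\cup\{\iota_0h\mid h\in\B_1\}$ for prefixing;
\item $\{\iota_1h_1+\iota_2h_2\mid h_1\in\B_1,\ h_2\in\B_2\}$ for parallel composition;
\item for choice, $k_1\otimes k_2$ together with all $\iota_1h+g\otimes k_2$ with $h+g\in\B_1$ and $g\lneq k_1$, and all $\iota_2h+k_1\otimes g$ with $h+g\in\B_2$ and $g\lneq k_2$.
\end{itemize}
If $\B_1$ and $\B_2$ are functional, so are these witnesses.
\end{lemma}
\begin{proof}
Renaming and prefixing are immediate. In a parallel composition, a challenge splits into a challenge for each participating component, and the answers combine.

For choice it suffices, by symmetry, to consider challenges from $N_1+N_2$ at a linking $\iota_1h+g\otimes k_2$. I include the initial linking as the case $h=\emptyset$, $g=k_1$. If $g\neq k_1$, no transition stemming from $N_2$ is enabled, as it would need a place $\iota_2s$ or a whole set $M_1\times\{u\}$. So consider a transition $t^I$ with $t$ in $N_1$. Since $\pi_1(g\otimes k_2)$ is a set, the linking of the challenge has the form $\iota_1c+g'\otimes k_2$, with $c\leq h$, $g'\leq g$ and $\pi_1(g')=I$. Then $(c+g',t)$ is a challenge at $h+g\in\B_1$. Let $(t',\bar c)$ answer it in $\B_1$. With $I':=\pi_2(g')$, the transition ${t'}^{I'}$ and the linking $\iota_1\bar c$ answer the original challenge. They lead to $\iota_1(h-c+\bar c)+(g-g')\otimes k_2$. This linking is of the required form, since in the initial case $g'$ is nonempty.

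The last claim is clear from the links that occur.\qed
\end{proof}

\begin{theorem}\rm\label{thm:congruence}
Covering bisimilarity is a congruence for the operators of CCSP.
\end{theorem}
\begin{proof}
Let $K_j$ cover $N_j$ and $N_j'$. If the initial marking of $N_j$ is a set, so is that of $K_j$. By Lemmas~\ref{lem:functional} and~\ref{lem:ops}, $op(K_1,\dots,K_n)$ covers both $op(N_1,\dots,N_n)$ and $op(N_1',\dots,N_n')$.\qed
\end{proof}

\section{Recursion}

In this section transitions with the same preset, label and postset are merged. This does not change $\nxt_N$, so it affects neither coverings nor witnesses.

Places will be names, built from $\star$ and arbitrary atoms by tagging and pairing. The \emph{rank} of a name counts the prefixes that guard it. Atoms, pairs and $\star$ have rank $0$, and
\[\rk(\iota_0s)=\rk(s)+1,\qquad\rk(\iota_1s)=\rk(\iota_2s)=\rk(s).\]
The rank of a multiset is the greatest rank of its elements, or $0$ if it is empty. A net is \emph{graded} if its initial marking is a set of rank $0$, and $\rk(\post t)\leq\rk(\pre t)+1$ for all $t$. The operators preserve gradedness. Any net whose initial marking is a set has a graded copy, with atoms as places.

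\begin{definition}\rm
For graded nets of the same type and $n\in\IN$, write
\begin{itemize}
\item $N=_nN'$ if they have the same places of rank below $n$, the same transitions involving only such places and, if $n>0$, the same initial marking;
\item $N\leadsto_nN'$ if there is a witness from $N$ to $N'$ in which each link $(s,s')$ has $s=s'$ or $\rk(s),\rk(s')\geq n$;
\item $N\to_nN'$ if there is such a witness that is functional.
\end{itemize}
The symbol $\rhd_n$ stands for any one of these three relations, and $\rhd_{-1}$ means $\rhd_0$.
\end{definition}
Thus $\leadsto_0$ is $\spb$, and $\to_0$ means ``covers''. Each $\rhd_n$ is reflexive and transitive, and implies $\rhd_m$ for $m\leq n$. If $N^j=_jN^{j+1}$ for all $j$, there is a unique graded net $\Omega$ with $N^j=_j\Omega$ for all $j$. It is the union of the parts of $N^j$ of rank below $j$.

\begin{lemma}\rm\label{lem:contractive}
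Each operator preserves $\rhd_n$, and $N\rhd_nN'$ implies $aN\rhd_{n+1}aN'$.
\end{lemma}
\begin{proof}
For $=_n$, inspect Definition~\ref{df:ops}. Prefixing raises all ranks by one, and its new transition has a nonempty postset of rank $1$. Every other operator builds a transition from transitions of the same or lower rank, using only the types and initial markings in addition. For $\leadsto_n$ and $\to_n$, inspect the links in Lemma~\ref{lem:ops}. In the case of choice, if $n>0$ the initial linkings consist of identity links, and hence so does $k_1\otimes k_2$.\qed
\end{proof}

The key step is that infinitely many witnesses can be composed, provided they act at ever higher ranks.

\begin{lemma}\rm\label{lem:limit}
If $N^j\rhd_{n+j}N^{j+1}$ and $N^j=_j\Omega$ for all $j\in\IN$, then $N^0\rhd_n\Omega$.
\end{lemma}
\begin{proof}
For $=_n$ this is clear. Otherwise let $\B^j$ be the given witness from $N^j$ to $N^{j+1}$. For $j\geq1$ put $\mathcal C^j:=\B^0;\dots;\B^{j-1}$, and let
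\[\B:=\{l\mid l\in\mathcal C^j\text{ and }\rk(\pi_2(l))<j\text{ for some }j\geq1\}.\]
Suppose $l\in\mathcal C^j$ and $\rk(\pi_2(l))<j$. The marking $\pi_2(l)$ is reachable in $N^j$, so it is the first projection of a linking in $\B^j$. Because of its rank, that linking consists of identity links. Hence $l\in\mathcal C^{j+1}$, and by induction $l\in\mathcal C^m$ for all $m\geq j$.

By gradedness and $N^{j+1}=_{j+1}\Omega$, the nets $N^{j+1}$ and $\Omega$ have the same transitions with a preset of rank below $j$, and their postsets have rank at most $j$. So a challenge at $l$ between $N^0$ and $\Omega$ is also one between $N^0$ and $N^{j+1}$, and its answer in $\mathcal C^{j+1}$ is an answer for $\Omega$. It leads to some $l'\in\mathcal C^{j+1}$ with $\rk(\pi_2(l'))<j+1$, so $l'\in\B$. The initial linking of $\mathcal C^1$ lies in $\B$. Hence $\B$ is a witness from $N^0$ to $\Omega$.

Its links are links of the $\mathcal C^j$, so they satisfy the condition for $\leadsto_n$. Any two of its linkings lie in a common $\mathcal C^m$. So $\B$ is functional if all $\B^j$ are.\qed
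\end{proof}

An \emph{environment} $\eta$ assigns to each variable $X$ a graded net of type $\alpha(X)$. Define the \emph{denotation} $\D(E)\eta$ by $\D(X)\eta:=\eta(X)$, by Definition~\ref{df:ops} for the operators, and by
\[\D(\rec{X|\RS})\eta:=(\fix\Phi)_X,\qquad\text{where }\Phi(\vec N)_Y:=\D(\RS_Y)\eta[\vec N].\]
Here $\vec N=(N_Y)_{Y\in V_\RS}$ ranges over tuples of graded nets of the right types, $\eta[\vec N]$ is $\eta$ updated with $\vec N$, and $\fix\Phi$ is the unique fixed point of $\Phi$. Relations between tuples are read componentwise.

\begin{lemma}\rm\label{lem:levels}
The denotation $\D(E)\eta$ is well defined. Suppose $\eta(X)\rhd_{n-1}\eta'(X)$ for all free variables $X$ of $E$, and $\eta(X)\rhd_n\eta'(X)$ for the unguarded ones. Then $\D(E)\eta\rhd_n\D(E)\eta'$. Moreover, each map $\Phi$ as above satisfies
\begin{equation}\label{eq:star}
\vec N\rhd_n\Phi(\vec N)\quad\Longrightarrow\quad\vec N\rhd_n\fix\Phi.
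\end{equation}
\end{lemma}
\begin{proof}
Use induction on $E$. Variables are trivial, and Lemma~\ref{lem:contractive} deals with the operators. Let $E=\rec{X|\RS}$. The variables in $V_\RS$ are guarded, so by induction $\vec N\rhd_m\vec N'$ implies $\Phi(\vec N)\rhd_{m+1}\Phi(\vec N')$. Taking $=_m$ for $\rhd_m$, Banach's argument gives a unique fixed point, with $\Phi^j(\vec N)=_j\fix\Phi$ for all $\vec N$ and $j$. If $\vec N\rhd_n\Phi(\vec N)$, then $\Phi^j(\vec N)\rhd_{n+j}\Phi^{j+1}(\vec N)$ for all $j$. So Lemma~\ref{lem:limit} gives (\ref{eq:star}).

Let $\Phi'$ be the map that belongs to $\eta'$. By induction, $\fix\Phi=\Phi(\fix\Phi)\rhd_n\Phi'(\fix\Phi)$. Now (\ref{eq:star}), applied to $\Phi'$, yields $\fix\Phi\rhd_n\fix\Phi'$.\qed
\end{proof}

\begin{proposition}\rm\label{prop:unique}
Let $\approx$ be $\spb$ or $\cov$. If $\vec N\approx\Phi(\vec N)$ then $\vec N\approx\fix\Phi$.
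\end{proposition}
\begin{proof}
For $\spb$ this is (\ref{eq:star}) with $\leadsto_0$. For $\cov$, let $\kappa\geq|\Act|$ bound the sizes of all nets in $\vec N$ and $\eta$. Denotations preserve this bound, because the operators do, and a fixed point is a countable union of parts of iterates. Let $K_Y$ be a graded copy of $\U(N_Y^\kappa)$, which has size at most $\kappa$. Then $\vec K\to_0\vec N$, so $\Phi(\vec K)\to_0\Phi(\vec N)$ by Lemma~\ref{lem:levels}. Hence $\Phi(\vec K)\cov\vec N$. By Theorem~\ref{thm:char}, $\U(N_Y^\kappa)\cong\U(\Phi(\vec K)_Y^\kappa)$, and therefore $\vec K\to_0\Phi(\vec K)$. By (\ref{eq:star}), $\vec K\to_0\fix\Phi$. So $\vec K$ covers both $\vec N$ and $\fix\Phi$.\qed
\end{proof}

For open expressions, let $E\approx F$ mean that $\den{E\sigma}\approx\den{F\sigma}$ for all closed substitutions $\sigma$.

\begin{theorem}\rm\label{thm:den}
(a) Every closed CCSP expression $P$ satisfies $\den P\cov\D(P)$.

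(b) Let $\approx$ be $\spb$ or $\cov$. If $V_\RS=V_{\RS'}$ and $\RS_Y\approx\RS'_Y$ for all $Y\in V_\RS$, then $\rec{X|\RS}\approx\rec{X|\RS'}$.
\end{theorem}
\begin{proof}
For a closed substitution $\sigma$, let $\eta_\sigma(X)$ be a graded copy of $\den{\sigma(X)}$. I show by induction on $E$ that
\begin{equation}\label{eq:agree}
\den{E\sigma}\cov\D(E)\eta_\sigma,
\end{equation}
whichever copies are chosen. This implies (a). Variables are trivial, and Theorems~\ref{thm:optimal} and~\ref{thm:congruence} deal with the operators.

For recursion, assume (\ref{eq:agree}) for all $\RS_Y$, and let $\RS'$ and $\approx$ be as in (b). Let $\sigma'$ be $\sigma$ updated with $Y\mapsto\rec{Y|\RS'}\sigma$ for $Y\in V_\RS$, and let $N_Y$ be a graded copy of $\den{\sigma'(Y)}$. With $\Phi$ the map that belongs to $\RS$ and $\eta_\sigma$, Theorem~\ref{thm:olderog}(2) gives
\[N_Y\cong\den{\RS'_Y\sigma'}\approx\den{\RS_Y\sigma'}\cov\Phi(\vec N)_Y.\]
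By Proposition~\ref{prop:unique}, $\den{\rec{X|\RS'}\sigma}\approx\D(\rec{X|\RS})\eta_\sigma$. Taking $\RS'=\RS$ and $\cov$ for $\approx$ completes the induction. The general case, combined with (\ref{eq:agree}), then proves (b).\qed
\end{proof}

\section{Action refinement}\label{sec:refinement}

No refinement operator is fixed in \cite{vG15}. I use the classical substitution of a net with one entry and one exit for a transition; see \cite{Va79,GG90,BDKP91} for operators of this kind.

\begin{definition}\rm
A \emph{block} is a net with initial marking $\{\mathit{in}\}$ and a second special place $\mathit{out}$. Its other places are \emph{inner}. No postset contains $\mathit{in}$, and no preset contains $\mathit{out}$. A preset that contains $\mathit{in}$ equals $\{\mathit{in}\}$. A postset or reachable marking that contains $\mathit{out}$ equals $\{\mathit{out}\}$.

A \emph{refinement} $r$ assigns a block to each action. The net $r(N)$ has the places and initial marking of $N$, and further places $(t,d)$, for $t\in T$ and $d$ an inner place of $r(\ell(t))$. For each transition $u$ of $r(\ell(t))$ it has a transition $(t,u)$, obtained from $u$ by replacing $\mathit{in}$ by $\pre t$, $\mathit{out}$ by $\post t$, and each inner place $d$ by $(t,d)$. Its type is the union of the types of the $r(a)$ with $a\in A$.

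The refinement is \emph{interference free} on $N$ if, for each $t$ such that $\pre t+\pre t$ is available, all presets in $r(\ell(t))$ have exactly one element.
\end{definition}
Blocks may contain concurrency, choices, loops and deadlocks. On a safe net every refinement is interference free.

\begin{theorem}\rm\label{thm:refinement}
Let $\approx$ be $\spb$ or $\cov$, and let $N_1\approx N_2$. If $r$ is interference free on $N_1$ and $N_2$, then $r(N_1)\approx r(N_2)$. For arbitrary $r$ one has $r(\U(N_1))\approx r(\U(N_2))$.
\end{theorem}
\begin{proof}
The second claim follows from the first, as $\U(N_i)\cov N_i$ and unfoldings are safe.

Let $\B$ be a witness from $N_1$ to $N_2$. The idea is to ask $\B$ for an answer as soon as a block is entered, and to deliver the resulting linking when the block is left. A \emph{job} is a tuple $j=(t_1^j,t_2^j,\bar c^j,H^j)$. Here $t_1^j$ and $t_2^j$ are transitions of $N_1$ and $N_2$ with a common label $a$, $\bar c^j$ is a linking between their postsets, and $H^j$ is a reachable marking of $r(a)$ that consists of inner places. Let $\lambda(j):=\{((t_1^j,d),(t_2^j,d))\mid d\in H^j\}$. Let $\B_r$ consist of all linkings $l+\sum_j\lambda(j)$, where $l$ is a linking between $N_1$ and $N_2$ and $j$ ranges over a multiset of jobs, such that
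\begin{itemize}
\item[(i)] $l+\sum_j\bar c^j\in\B$, and
\item[(ii)] $\pi_i(l)+\sum_j\pre t_i^j$ is reachable in $N_i$, for $i=1,2$.
\end{itemize}
This set contains the initial linking of $\B$. By symmetry it suffices to answer a challenge $(c,(t_1,u))$ from $r(N_1)$.

Suppose $\pre u=\{\mathit{in}\}$. Then $c\leq l$ and $\pi_1(c)=\pre t_1$. By (i) there is an answer $(t_2,\bar c)$ with $l-c+\bar c+\sum_j\bar c^j\in\B$. Answer with $(t_2,u)$. If $\post u=\{\mathit{out}\}$, replace $l$ by $l-c+\bar c$; the markings in (ii) change by firing $t_1$ and $t_2$. Otherwise replace $l$ by $l-c$ and add the job $(t_1,t_2,\bar c,\post u)$; the markings in (ii) stay the same.

Now suppose that $\pre u$ consists of inner places. The links of $c$ stem from jobs with first component $t_1$. If there are several such jobs, then $\pre t_1+\pre t_1$ is available by (ii), so $c$ is a single link. In either case $c\leq\lambda(j)$ for one job $j$, and $\pre u\leq H^j$. Answer with $(t_2^j,u)$. If $\post u\neq\{\mathit{out}\}$, replace $H^j$ by $H^j-\pre u+\post u$. If $\post u=\{\mathit{out}\}$, then $H^j=\pre u$ by the definition of a block. In that case remove the job and add $\bar c^j$ to $l$. This preserves (i), and the markings in (ii) change by firing $t_1^j$ and $t_2^j$. So $\B_r$ is a witness.

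For $\cov$, take $K=\U(N_1^\kappa)\cong\U(N_2^\kappa)$ from Theorem~\ref{thm:char}. For $i=1,2$, let $g$ map the conditions and events of $K$ to the places and transitions of $N_i$ from which they stem. In the functional witness given by $g$, every challenge can be answered so that the two transitions are some $e$ and $g(e)$. Apply the construction above to $K$ and $N_i$, using only jobs with such pairs. All links then have the form $(b,g(b))$ or $((e,d),(g(e),d))$. So $r(K)$ covers both $r(N_1)$ and $r(N_2)$.\qed
\end{proof}

Two examples show why the operator is delimited in this way. First, let $N$ have two tokens on one place, and an $a$-transition that consumes one of them. Refine $a$ by $\mathit{in}\ar bd_1+d_2\ar c\mathit{out}$. In $r(N)$ an occurrence of $c$ can be caused by two occurrences of $b$, and in $r(\U(N))$ it cannot. So substitution with interference preserves no equivalence that meets Requirements 2 and~7.

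Second, Requirements 7 and 9 identify the nets $\den{a0}$ and $\den{a0}+\den{a0}$. Suppose $a$ is refined by $D=\den{b0\|c0}$, which starts with two concurrent actions, by multiplying places as in the choice operator. The results start like $D$ and $D+D$, with two and four tokens. They are not causal equivalent. So such a refinement preserves no equivalence that meets Requirements 6, 7 and~9.

\section{Structure preserving bisimilarity is decidable}

The answers to a challenge do not depend on the tokens that the challenge leaves alone. Additional links can therefore only help the challenger, and the bisimulation game becomes a covering problem in the sense of vector addition systems. The upper bound below follows the induction of Rackoff \cite{Ra78}, as adapted to games in \cite{CS14}. The lower bound uses defender's forcing \cite{JS08}.

\begin{theorem}\rm\label{thm:decidable}
Deciding $\spb$ on finite nets, with multiplicities written in binary, is 2\textsc{ExpTime}-complete.
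\end{theorem}
\begin{proof}
\emph{Upper bound.} View linkings as vectors in $\IN^d$, with $d=|S_1|\cdot|S_2|$. Let $W\geq2$ bound the number of elements of every preset and postset. Say that Spoiler \emph{wins from $l$ within $n$ rounds} if $n\geq1$ and there is a challenge with $c\leq l$ such that, for each answer $\bar c$, she wins from $l-c+\bar c$ within $n-1$ rounds. A challenge has finitely many answers. Hence the linkings from which she wins within no number of rounds form the largest sp-bisimulation.

Also allow coordinates $\omega$, which addition and subtraction leave unchanged. If Spoiler wins from $l$, she wins from each $l'\geq l$. Put $h_0:=1$ and $h_k:=(Wh_{k-1})^k+h_{k-1}$. I claim that if she wins from a position with $k$ finite coordinates, then she wins within $h_k$ rounds.

For $k=0$ the position never changes, so she wins only if some challenge has no answer. Let $k>0$. Call a position \emph{large} if one of its finite coordinates is at least $Wh_{k-1}$. If she wins from a large position, replace that coordinate by $\omega$. She still wins, and by induction within $h_{k-1}$ rounds. As a round consumes at most $W$ from any coordinate, this strategy also works from the large position itself. From any other winning position, let her play so that the least number of rounds she needs decreases at each step. Then no position repeats. Within $(Wh_{k-1})^k$ rounds she has either won or reached a large winning position. This proves the claim.

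From $Wh_k\leq(Wh_{k-1})^{k+2}$ one obtains $Wh_d\leq W^{(d+2)!}$, which is doubly exponential in the input. Starting from an initial linking, all coordinates stay at most $|M_1|+Wh_d$ during $h_d$ rounds. There are doubly exponentially many such positions, and exponentially many challenges and answers. So backward induction on the number of rounds decides in doubly exponential time whether Spoiler fails to win from some initial linking.

\emph{Lower bound.} An \emph{alternating VASS} has a finite set $Q$ of states, unary rules $(q,u,p)$ with $u\in\mathbb Z^m$, and fork rules $(q,q_1,q_2)$. Given a target $q_f\in Q$, let $\mathit{Win}\subseteq Q\times\IN^m$ be the least set that contains $(q,v)$ whenever
\begin{itemize}
\item $q=q_f$, or
\item $(p,v+u)\in\mathit{Win}$ for a unary rule $(q,u,p)$ with $v+u\geq0$, or
\item $(q_1,v),(q_2,v)\in\mathit{Win}$ for a fork rule $(q,q_1,q_2)$.
\end{itemize}
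Deciding whether $(q_0,0)\in\mathit{Win}$ is 2\textsc{ExpTime}-complete \cite{CS14}.

Take places $q,q'$ for $q\in Q$, places $z_1,\dots,z_m$, and places $r_0,r_1,r_2$ for each fork rule $r$. Read the positive and negative parts $u^+,u^-$ of a vector as multisets over the $z_i$. Take transitions $q_f\ar{\mathit{win}}q_f$ and $z_i\ar{z_i}z_i$. For each unary rule $r=(q,u,p)$ take
\[q+u^-\ar rp+u^+,\qquad q'+u^-\ar rp'+u^+.\]
For each fork rule $r=(q,q_1,q_2)$ and $j\in\{1,2\}$ take
\[q\ar rr_0,\quad q\ar rr_j,\quad q'\ar rr_j,\quad r_0\ar jq_j,\quad r_j\ar jq_j',\quad r_j\ar{3-j}q_{3-j}.\]
Let $N_1$ and $N_2$ be this net with initial markings $\{q_0\}$ and $\{q_0'\}$. Write $[s,s',v]$ for the linking that consists of $(s,s')$ and $v_i$ links $(z_i,z_i)$ for each $i$.

If $(q,v)\in\mathit{Win}$, then Spoiler wins from $[q,q',v]$, by induction on the definition of $\mathit{Win}$. At $q_f$ she plays $\mathit{win}$. For a unary rule she plays that rule. The answer either leads to $[p,p',v+u]$, or links some $z_i$ to a different place, and then the loop at $z_i$ cannot be answered. For a fork rule she plays $q\ar rr_0$. The answer leads to some $[r_0,r_j,v]$, from which she forces $[q_j,q_j',v]$ by playing $j$.

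Conversely, consider all linkings made of identity links, all $[q,q',v]$ with $(q,v)\notin\mathit{Win}$, and all $[r_0,r_j,v]$ with $(q_j,v)\notin\mathit{Win}$. These form an sp-bisimulation. Loops at the $z_i$ and unary rules are copied. The challenge $q\ar rr_0$ is answered by $q'\ar rr_j$ for a $j$ with $(q_j,v)\notin\mathit{Win}$. From $[r_0,r_j,v]$ the action $j$ leads to $[q_j,q_j',v]$. All other challenges can be answered by moving to the same place, after which only identity links remain.

Thus $N_1\spb N_2$ iff $(q_0,0)\notin\mathit{Win}$.\qed
\end{proof}

\section{Covering bisimilarity is undecidable}

The construction below lets two concurrent observers read counter values that differ by at most one, as in \cite{JNS03,Gi22}. Each observer then picks a hidden bit, and an isomorphism has to flip these bits consistently, in the manner of \cite{CFI92}.

\begin{theorem}\rm\label{thm:undecidable}
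Every relation that contains $\occ$ and is contained in $\hh$ is undecidable on finite safe nets. In particular, $\occ$ and $\cov$ are undecidable.
\end{theorem}
\begin{proof}
Take a deterministic two-counter machine with initial state $q_0$ and halting state $q_h$. Each step increments a counter, decrements a positive one, or finds that one is zero. Call a triple $\gamma=(q,m_1,m_2)$ of a state and two counter values a \emph{position}. Two positions are \emph{adjacent} if a step leads from one to the other. By determinism, $\gamma_0=(q_0,0,0)$ is connected through adjacencies to a position with state $q_h$ iff the machine halts. Halting is undecidable \cite{Min67}. I construct safe nets $N_0,N_1$ such that $N_0\occ N_1$ if the machine does not halt, and $N_0\not\hh N_1$ if it does.

For $j=1,2$ there are initially marked places $u_j,v_j,\mathit{zero}_j$, and further places $\mathit{ahead}_j,\mathit{level}_j$, with transitions
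\[u_j+s\ar{\mathit{inc}_j}u_j+\mathit{ahead}_j\quad(s\in\{\mathit{zero}_j,\mathit{level}_j\}),\qquad
v_j+\mathit{ahead}_j\ar{\mathit{ack}_j}v_j+\mathit{level}_j.\]
After $m_j$ firings of $\mathit{inc}_j$ and $n_j$ of $\mathit{ack}_j$, exactly one of the three \emph{control places} is marked: $\mathit{zero}_j$ if $m_j=n_j=0$, $\mathit{level}_j$ if $m_j=n_j>0$, and $\mathit{ahead}_j$ if $m_j=n_j+1$. For each state $q$ and bit $x\in\mathbb Z_2$ there are transitions
\[u_1+u_2\ar{(a,q)}a_{q,x},\qquad v_1+v_2\ar{(b,q)}b_{q,x}.\]
Call a pair of positions $((q,m_1,m_2),(p,n_1,n_2))$ \emph{close} if $m_j-n_j\in\{0,1\}$ for $j=1,2$, and the positions are equal or adjacent. Given the first condition, the second depends only on $q$, $p$ and the corresponding control places $s_1,s_2$. Whenever it holds, add for both bits $x$ the transition
\[a_{q,x}+b_{p,x}+s_1+s_2\ar{\mathit{test}}\emptyset.\]
Finally, $N_y$ has the transitions $a_{q_h,0}\ar{\mathit{halt}}\emptyset$ and $a_{q_0,y}+\mathit{zero}_1+\mathit{zero}_2\ar{\mathit{start}}\emptyset$. The two nets differ only in this last transition.

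In the unfolding, the events for counter $j$ form a single chain, alternating between $\mathit{inc}_j$ and $\mathit{ack}_j$. For each $\gamma=(q,m_1,m_2)$ and each $x$, there is exactly one event $a(\gamma,x)$ that marks $a_{q,x}$ and has $m_j$ causes labelled $\mathit{inc}_j$, for $j=1,2$. Likewise there is exactly one event $b(\gamma,x)$ that marks $b_{q,x}$ and has $m_j$ causes labelled $\mathit{ack}_j$. Events $a(\gamma,x)$ and $b(\delta,x')$ are concurrent iff each counter of $\gamma$ exceeds that of $\delta$ by $0$ or $1$, and then they determine the control conditions. So the remaining events are
\begin{itemize}
\item one $\mathit{test}$ after $a(\gamma,x)$ and $b(\delta,x)$, for each close pair $(\gamma,\delta)$ and each $x$,
\item one $\mathit{halt}$ after $a(\gamma,0)$, for each $\gamma$ with state $q_h$, and
\item one $\mathit{start}$ after $a(\gamma_0,y)$.
\end{itemize}

Suppose the machine does not halt. Let $\chi(\gamma):=1$ if $\gamma$ is connected to $\gamma_0$, and $\chi(\gamma):=0$ otherwise. Fix the counter chains, and map $a(\gamma,x)$ to $a(\gamma,x+\chi(\gamma))$ and $b(\gamma,x)$ to $b(\gamma,x+\chi(\gamma))$. The function $\chi$ agrees on close pairs, is $0$ on positions with state $q_h$, and is $1$ on $\gamma_0$. So this map extends to an isomorphism from $\U(N_0)$ to $\U(N_1)$.

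Suppose the machine halts, and let $\mathcal R$ establish $N_0\hh N_1$. Write $[e]$ for the configuration that consists of $e$ and its causes. As members of $\mathcal R$ preserve labels and causality, they map $a(\gamma,x)$ to some $a(\gamma,x')$, and likewise for $b$. Say that $a$ is \emph{flipped} at $\gamma$ if some member of $\mathcal R$ maps $[a(\gamma,x)]$ onto $[a(\gamma,x+1)]$, for some $x$. Define the same for $b$. Because of $\mathit{start}$, $a$ is flipped at $\gamma_0$.

Let $(\gamma,\delta)$ be close, and let $a$ be flipped at $\gamma$, with bit $x$. Extend the domain to $[a(\gamma,x)]\cup[b(\delta,x)]$. This configuration enables $\mathit{test}$, so its image does too. Hence $b(\delta,x)$ is mapped to $b(\delta,x+1)$. Restricting to $[b(\delta,x)]$ shows that $b$ is flipped at $\delta$. The converse implication follows in the same way.

Every pair $(\gamma,\gamma)$ is close, and any two adjacent positions form a close pair in one of the two orders. So $a$ is flipped at each position connected to $\gamma_0$, including some $\gamma$ with state $q_h$. But exactly one of $[a(\gamma,0)]$ and $[a(\gamma,1)]$ enables $\mathit{halt}$, a contradiction.\qed
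\end{proof}

\section{Conclusion}

The agreement between the operational and denotational net semantics of CCSP holds up to covering bisimilarity, for the whole language with guarded recursion. Both $\cov$ and $\spb$ meet the nine requirements of \cite{vG15}.
\begin{itemize}
\item Requirements 1--4, 6 and 7 hold for $\spb$ by \cite{vG15}, and for $\cov$ by Corollary~\ref{cor:equiv}.
\item Requirement 5 holds by Theorem~\ref{thm:refinement}, for refinement by blocks. Nets with concurrent entries or exits are not blocks, and that theorem does not cover them.
\item Requirement 8 holds by \cite[Theorem~2]{vG15} and Theorems~\ref{thm:congruence} and~\ref{thm:den}(b).
\item Requirement 9 holds by Theorems~\ref{thm:optimal} and~\ref{thm:den}(a).
\end{itemize}
On the nets of CCSP expressions, $\cov$ is the finest equivalence that meets these requirements. The coarser $\spb$ is not hereditary, but it is decidable on finite nets. By Theorem~\ref{thm:undecidable}, no equivalence that identifies a net with its unfolding can be both decidable and finer than $\hh$.

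\end{document}
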